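# Round the decoder: a short proof of Guha's theorem on unrestricted Haar synopses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha (2005) stated that a best $B$-term Haar approximation of $x\in\mathbb R^n$ in the $\ell_k$ norm, with arbitrary real coefficients, can be found up to additive error $\varepsilon\|x\|_\infty$ in polynomial time and small space. We give a short, self-contained proof of his bounds and improve them. The proof uses two observations. Optimal coefficients need never exceed $\|x\|_\infty$, and the error of a low-precision inverse transform can be minimized exactly.

## 1. The theorem

Let $n\ge2$ be a power of two. The dyadic intervals of $\{1,\dots,n\}$ are the *nodes* of a binary tree whose root has depth $0$. An internal node $u$ has left half $u^+$ and right half $u^-$. Its Haar vector $\psi_u$ is $+1$ on $u^+$, $-1$ on $u^-$ and $0$ elsewhere. There is one further index, $0$, with $\psi_0=(1,\dots,1)$.

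Fix $1\le B\le n$. A *synopsis* is a set $S$ of at most $B$ indices, together with real coefficients $z_s$ that vanish outside $S$. It represents the vector $y=\sum_s z_s\psi_s$. Given $x\in\mathbb R^n$, let $M=\|x\|_\infty$, and let $\mathrm{OPT}$ be the minimum of $\|x-y\|_k$ over all synopses.

The norm index $k$ is fixed. For finite $k$, implied constants depend polynomially on $k$. Real arithmetic, including floors and fixed powers, has unit cost. In complexity bounds, $\log$ means $\max(1,\log_2)$.

**Theorem.** *For $0<\varepsilon\le1$, a synopsis with $\|x-y\|_k\le \mathrm{OPT}+\varepsilon M$ can be computed deterministically within the bounds in the last column below. These bounds include finding the coefficients.*

| | Stated by Guha [1, Theorem 4] | Proved here |
|---|---|---|
| Time, $1\le k<\infty$ | $O(n^{1+4/k}B\varepsilon^{-2})$ | $O(n^{1+2/k}B\varepsilon^{-2})$ |
| Space, $1\le k<\infty$ | $O(n+n^{1/k}\varepsilon^{-1}B\log(n/B))$ | $O(n+n^{1/k}\varepsilon^{-1}B)$ |
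| Time, $k=\infty$ | $O(n\varepsilon^{-2}\log^2B)$ | $O(n\varepsilon^{-2}\log B)$ |
| Space, $k=\infty$ | $O(n+\varepsilon^{-1}B\log(n/B))$ | $O(n+\varepsilon^{-1}B\log(n/B))$ |

### Previous work

Guha [1] bounds the optimal coefficients by $2n^{1/k}M$, rounds them to multiples of a single step $\delta$, and runs a tree dynamic program derived from that of Garofalakis and Kumar [2]. The printed argument has two gaps.

* It asserts that rounding adds at most $\delta n^{1/k}$ to the error, but rounding errors accumulate along a path. Take $k=\infty$ and $x=1.4\,\delta(\psi_{u_1}+\dots+\psi_{u_B})$, where the $u_j$ are distinct internal nodes containing $1$. Rounding raises the error from $0$ to $0.4B\delta$.
* Its grid has about $n^{2/k}/\varepsilon$ points, so its space calculation gives $n^{2/k}$ where the theorem has $n^{1/k}$.

Guha and Harb gave one-pass algorithms with additive error [3] and with relative error $1+\varepsilon$ [4]. They allow for accumulation by refining the grid, at the cost of extra factors of $\log n$ or $B$. Theorem 18 of [4] lets the coefficient step depend on the level, but keeps all tables on the finest grid. For maximum error, Karras, Sacharidis and Mamoulis [5] remove the budget from the tables by searching over the error and minimizing the number of terms, an approach also used in [6]. I know of no earlier complete proof of all the bounds stated in [1].

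### What is new

1. **The coefficient bound is $M$ for every $k$** (Lemma 1). This is sharp, as $x=M\psi_0$ shows. It reduces the range of values needed at depth $d$ to $[-(d+1)M,(d+1)M]$.
2. **Rounding is done inside the inverse transform.** One estimate, valid for every synopsis, then gives the approximation guarantee. The grids of different nodes need not be aligned, so we can choose them to make the error and the cost convergent series.

For finite $k$, the proof consists of Lemma 1, one use of concavity and one recurrence. It does not pass through the restricted problem, as [1] does. It needs no preliminary estimate of $\mathrm{OPT}$ and no alignment of tables, as [4] does. Its running-time analysis does not split the tree at height $\log B$.

The form of the recurrence and the recovery of coefficients by recomputation come from [1]; recomputation goes back to Hirschberg [7]. Section 5 uses the dual formulation of [5, 6], and a search with increasing precision as in [8]. No result of these papers is assumed. We do not address weighted norms or the streaming guarantees of [3, 4].

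## 2. Optimal coefficients are bounded

The case $x=0$ is trivial, so scale to $M=1$. Write $m(u)$ for the mean of $y$ on a node $u$. Then

$$m(\mathrm{root})=z_0,\qquad m(u^\pm)=m(u)\pm z_u,\qquad m(\{i\})=y_i. \tag{1}$$

**Lemma 1.** *Let $1\le k\le\infty$. For every index set $S$, some minimizer of $\|x-\sum_{s\in S}z_s\psi_s\|_k$ has all $|z_s|\le1$.*

*Proof.* First let $1<k<\infty$, and let $y$ be represented by a minimizer. The function $\varphi(a)=\operatorname{sign}(a)|a|^{k-1}$ is an increasing bijection of $\mathbb R$. Define $t(u)$ by

$$\varphi(t(u))=\frac1{|u|}\sum_{i\in u}\varphi(y_i-x_i).$$

At an internal node $u$, each of $m$ and $t$ lies between its values at the two children. Moreover, one of them has the same value at both children:

* If $u\notin S$, then $m(u^+)=m(u^-)$ by (1).
* If $u\in S$, the derivative of $\sum_i|y_i-x_i|^k$ with respect to $z_u$ vanishes. This says that $t(u^+)=t(u^-)$.

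Hence $m-t$ also lies between its values at the two children. At the leaf $i$ it equals $x_i$, so $|m-t|\le1$ at every node.

For a node $u\in S$ we have $2z_u=(m-t)(u^+)-(m-t)(u^-)$, so $|z_u|\le1$. If $0\in S$, the derivative with respect to $z_0$ gives $t(\mathrm{root})=0$, so $|z_0|\le1$.

For $k=1$ or $k=\infty$, take $\ell_p$ minimizers with $p\to k$ and a subsequence converging in $[-1,1]^S$. Their optimality inequalities pass to the limit. ∎

## 3. The rounded decoder

Choose a base step $\delta>0$, and a step $\delta_u\ge0$ for each internal node. Let $[a]_u$ be $a$ rounded toward zero to a multiple of $\delta_u$, with $[a]_u=a$ if $\delta_u=0$. The *rounded decoder* evaluates (1) as follows.

* The root receives $z_0$ rounded toward zero to a multiple of $\delta$.
* An internal node $u$ that receives $v$ sends $[v]_u\pm[z_u]_u$ to $u^\pm$.
* The number received by the leaf $i$ is called $\tilde y_i$.

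By (1), the number received by a node $w$ differs from $m(w)$ by at most the sum of the rounding errors made on the way to $w$. In particular,

$$|y_i-\tilde y_i|\le\delta+2\sum_{u\ni i}\delta_u, \tag{2}$$

where the sum is over internal nodes. We use $\tilde y$ only to select a synopsis. The final guarantee concerns its exact reconstruction $y$.

## 4. Proof for finite $k$

### The steps

Put

$$C=1+2\sum_{d\ge0}(d+1)^3\,2^{-d/(3k)}=O(k^4),\qquad \delta=\frac{\varepsilon}{2Cn^{1/k}},\qquad \sigma(d,b)=\delta\,(d+1)^3\Big(\frac bB\Big)^{1/3}.$$

Given a synopsis, let $b_u$ count the nodes of $S$ in the subtree of $u$, including $u$ itself. For $u$ at depth $d$, use the step $\delta_u=\sigma(d,b_u)$. A subtree with many coefficients thus gets a coarse grid. We can afford this because there are few such subtrees.

**Lemma 2.** *Every synopsis satisfies $\|y-\tilde y\|_k\le\varepsilon/2$.*

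*Proof.* The $2^d$ nodes at depth $d$ have $\sum b_u\le B$. Averaging over these nodes and using concavity,

$$\operatorname{avg}\big[(b_u/B)^{k/3}\big]\le\operatorname{avg}\big[(b_u/B)^{1/3}\big]\le2^{-d/3}.$$

So the vector that equals $\delta_u$ on each node $u$ of depth $d$ has $\ell_k$ norm at most $\delta n^{1/k}(d+1)^3\,2^{-d/(3k)}$. By (2) and the triangle inequality, $\|y-\tilde y\|_k\le C\delta n^{1/k}=\varepsilon/2$. ∎

It therefore suffices to **minimize $\|x-\tilde y\|_k$ over synopses with all $|z_s|\le1$**. By Lemmas 1 and 2 this minimum is at most $\mathrm{OPT}+\varepsilon/2$. By Lemma 2 again, a minimizer has true error at most $\mathrm{OPT}+\varepsilon$.

### The minimization

Suppose that $u$, at depth $d$, receives $v$. Let $F_u(b,v)$ be the least value of $\sum_{i\in u}|x_i-\tilde y_i|^k$ over all choices in its subtree with $b_u=b$ and coefficients in $[-1,1]$.

For $b\ge|u|$ there is no such choice, and the value is $\infty$. For $b=0$ nothing is rounded, so $F_u(0,v)=\sum_{i\in u}|x_i-v|^k$. We compute this sum directly whenever it is needed.

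For the remaining $b\le B$, the value depends only on $[v]_u$. Rounding never increases absolute values, so $|v|\le d+1$. Hence $[v]_u$ lies in

$$G(d,b)=\sigma(d,b)\,\mathbb Z\cap[-d-1,\,d+1].$$

The *table* of $u$ stores $F_u(b,v)$ for these $b$ and all $v\in G(d,b)$. The steps within a subtree depend only on the choices within that subtree. Therefore the table entries satisfy

$$F_u(b,v)=\min\big\{F_{u^+}(b',v+r)+F_{u^-}(b'',v-r)\big\}, \tag{3}$$

where the minimum is over two kinds of choice:

* $u\notin S$, with $b'+b''=b$ and $r=0$;
* $u\in S$, with $b'+b''=b-1$ and $z_u=r\in G(d,b)\cap[-1,1]$.

Compute the tables in postorder, discarding the children's tables once the parent's is complete. Then minimize $F_{\mathrm{root}}(b,z_0)$ over $z_0\in\delta\mathbb Z\cap[-1,1]$ and $b+\mathbf 1_{z_0\ne0}\le B$. This last step takes $O(n/\delta)$ time.

To recover the coefficients, start from the winning entry at the root. Recompute the two children's tables, record a minimizing choice in (3), and discard the tables. Then recurse into each child whose budget is positive. The table of a node at depth $d$ is computed at most $d+1$ times: once initially, and once for each proper ancestor.

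### The cost

For $2^d\le n$ we have $Cn^{1/k}\ge(d+1)^3$, and so $\sigma(d,b)\le1$. Thus

$$|G(d,b)|\le\frac{3(d+1)}{\sigma(d,b)}=\frac{3\,(B/b)^{1/3}}{\delta\,(d+1)^2}.$$

Since $\sum_{b=1}^B(B/b)^{1/3}\le\sum_{b=1}^B(B/b)^{2/3}\le3B$, it follows that

$$\sum_{b=1}^B|G(d,b)|\le\frac{9B}{\delta(d+1)^2},\qquad\sum_{b=1}^B|G(d,b)|^2\le\frac{27B}{\delta^2(d+1)^4}. \tag{4}$$

We hold $O(1)$ tables per depth. Summing the first bound in (4) over $d$, the space including input and output is

$$O(n+B/\delta)=O(n+n^{1/k}\varepsilon^{-1}B).$$

For fixed $b,v,r$, evaluating (3) takes $O(|u|)$ time. Indeed, there are $O(|u|)$ splits of the budget, and each needs two lookups, apart from $O(1)$ zero-budget terms that cost $O(|u|)$ each. The lengths $|u|$ at one depth sum to $n$. By the second bound in (4), the time including recovery is

$$O\Big(\sum_{d\ge0}(d+1)\,\frac{nB}{\delta^2(d+1)^4}\Big)=O(nB/\delta^2)=O(n^{1+2/k}B\varepsilon^{-2}).\qquad∎$$

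## 5. Proof for $k=\infty$

We use the same decoder, but now fix the error and minimize the number of terms.

**Lemma 3.** *Given $\tau\ge0$ and $0<\eta\le1$, we can either find a synopsis of error at most $\tau+\eta$ or certify that $\mathrm{OPT}>\tau-\eta$. This takes time $O(n\eta^{-2}\log B)$ and space $O(n+\eta^{-1}B\log(n/B))$.*

*Proof.* Put $\delta=\eta/6$. For an internal node $u$ of length $2^h$, put $\delta_u=\delta/\min(h^2,B)$.

*Error.* Consider any synopsis and any path from the root. Rounding $z_0$ costs at most $\delta$. The nodes with $h^2\ge B$ come first and share the step $\delta/B$. They receive multiples of this step, so only their nonzero coefficients are changed by rounding, at total cost at most $B\cdot\delta/B$. The remaining nodes cost at most $2\delta\sum_h h^{-2}<4\delta$. Hence every node $w$ receives a number within $\eta$ of $m(w)$. In particular, $\|y-\tilde y\|_\infty\le\eta$.

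Call a choice of coefficients *good* if $\|x-\tilde y\|_\infty\le\tau$ and every rounding in the decoder has its result in $[-3,3]$. A good synopsis has true error at most $\tau+\eta$.

Conversely, an optimal $y$ has $\|y\|_\infty\le2$, because $\mathrm{OPT}\le1$. Its means lie in $[-2,2]$, and by (1) so do its coefficients. It is therefore good whenever $\mathrm{OPT}\le\tau-\eta$. So it suffices to find a good choice with the fewest nonzero coefficients and compare their number with $B$.

*Minimization.* Let $N_u(v)$ be the least number of nonzero coefficients needed to meet these conditions in the subtree of $u$, when $u$ receives $v$. At the leaf $i$ it is $0$ if $|x_i-v|\le\tau$ and $\infty$ otherwise. At an internal node it depends only on $[v]_u$, and it is $\infty$ unless $[v]_u$ lies in $G_u=\delta_u\mathbb Z\cap[-3,3]$. For $v\in G_u$,

$$N_u(v)=\min_{r\in G_u}\big\{\mathbf 1_{r\ne0}+N_{u^+}(v+r)+N_{u^-}(v-r)\big\}.$$

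Compute these tables in postorder, and minimize $\mathbf 1_{z_0\ne0}+N_{\mathrm{root}}(z_0)$ over $z_0\in\delta\mathbb Z\cap[-3,3]$. If the result exceeds $B$, report that $\mathrm{OPT}>\tau-\eta$. Otherwise recover the coefficients as in Section 4, entering only subtrees whose count is positive.

*Cost.* We have $|G_u|=O(\min(h^2,B)/\eta)$. Holding $O(1)$ tables per level takes space

$$O\Big(\eta^{-1}\sum_{h\le\log_2 n}\min(h^2,B)\Big)=O\big(\eta^{-1}B\log(n/B)\big),$$

since the terms with $h\le\log_2B$ sum to $O(B)$.

Computing all tables in the subtree of $u$ takes time $O(|u|\eta^{-2}\sum_h h^42^{-h})=O(|u|\eta^{-2})$. Recovery enters at most $\min(2^d,B)$ nodes at depth $d$. Their total length is at most $n\sum_d\min(1,B2^{-d})=O(n\log B)$, which gives the time bound. ∎

To finish, maintain numbers $a,g$ with $a\le\mathrm{OPT}$, together with a synopsis of error at most $a+g$. Start with $a=0$, $g=1$ and the zero synopsis. While $g>\varepsilon$, do the following.

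1. Apply Lemma 3 with $\tau=a+g/2$ and $\eta=g/4$.
2. If it returns a synopsis, keep that one. Otherwise increase $a$ by $g/4$.
3. Replace $g$ by $3g/4$.

Both outcomes preserve the invariant, so the final synopsis has error at most $\mathrm{OPT}+\varepsilon$. The values of $\eta$ decrease geometrically and all exceed $\varepsilon/4$. The total time is therefore $O(n\varepsilon^{-2}\log B)$, and the space is $O(n+\varepsilon^{-1}B\log(n/B))$. This completes the proof of the Theorem. ∎
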